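\documentclass[11pt,a4paper]{article}

\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\title{Computing Hitting Set Kernels in One Round of Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand\AC{\mathrm{AC}^0}
\newcommand\bit{\operatorname{bit}}
\newcommand\HS{p_{k,d}\text{\normalfont-\textsc{hitting-set}}}

\begin{document}
\maketitle

\begin{abstract}
  Which hyperedges of a hypergraph can be dropped without changing its
  hitting sets of size at most~$k$, and how quickly can they be
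  recognized in parallel? Bannach and Tantau proved that a single
  uniform $\AC$-circuit family can reduce the number of hyperedges to a
  function of $k$ and the maximum hyperedge size~$d$. Their proof
  simulates $d$ rounds of sunflower reductions by means of
  pseudo-sunflowers. We give a short proof that uses only one round: a
  hyperedge is deleted if color coding finds $k+1$ \emph{earlier}
  hyperedges that are pairwise disjoint outside of it. The rule is safe
  by the pigeonhole principle, a direct count bounds the number of
  surviving hyperedges, and the circuit is a single first-order
  formula. Not even the Sunflower Lemma is needed.
\end{abstract}

\section{Introduction}

A \emph{hitting set} of a hypergraph $H=(V,E)$ is a set of vertices
that meets every hyperedge. The search for a small one generalizes the
vertex cover problem and is a standard application of
\emph{kernelization}: using the Sunflower Lemma~\cite{ErdosR60}, one
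can shrink $H$ in polynomial time until its size depends only on the
solution size~$k$ and on $d(H)=\max_{e\in E}|e|$, see~\cite{FlumG06}.
Chen, Flum, and Huang~\cite{ChenFH17} carried out such a reduction
with circuits whose depth depends only on~$d(H)$. Bannach and
Tantau~\cite{BannachT18} then showed that the depth can be an absolute
constant.

\paragraph*{Our Contributions.}

We give a much simpler proof of the theorem of Bannach and Tantau. The
problem and the theorem are as follows.

\begin{problem}{$\HS$}
  \begin{description}\parskip0pt\itemsep0pt
    \item[Instance:] A pair $(H,k)$ of a hypergraph and a natural number.
    \item[Parameter:] $k+d(H)$
    \item[Question:] Can all hyperedges of $H$ be hit using at most $k$
      vertices?
  \end{description}
\end{problem}

\begin{theorem}[Main Theorem, first proved in~\cite{BannachT18}]
  \label{theorem-main}
  There are a computable function $f$ and a \textsc{dlogtime}-uniform
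  $\AC$-circuit family with the following property: Given any
  hypergraph $H=(V,E)$ and any number~$k$, the family outputs a
  hypergraph $H'=(V,E')$ such that $H$ and $H'$ have the same size-$k$
  hitting sets, $d(H')\le d(H)$, and $|E'|\le f(k,d(H))$.
\end{theorem}

\begin{corollary}[Kernels in Constant Depth, \cite{BannachT18}]
  \label{corollary-main}
  The problem $\HS$ has a kernelization that is computable in
  \textsc{dlogtime}-uniform $\AC$.
\end{corollary}

Neither the depth of the circuits nor the polynomial that bounds their
size depends on $k$ or $d(H)$. Our circuits additionally guarantee
$E'\subseteq E$.

The proof in~\cite{BannachT18} replaces sunflowers by their cores, and
most of its work goes into handling the new sunflowers that these cores
form. We never create a hyperedge, so there is nothing to iterate.
Instead, we delete many hyperedges at the same time and let the order
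of the input prevent these deletions from interfering with one another.
Of the ingredients of the original proof (the Sunflower Lemma,
matryoshka sequences, pseudo-sunflowers, a restricted coloring problem,
and color coding) only color coding remains, and we prove the version
that we need. Our proof of Theorem~\ref{theorem-main} takes just two
results from the literature: Bertrand's postulate and the translation
of first-order formulas into uniform circuits.

\paragraph*{Related Work.}

The closest precursor of our rule is due to Fafianie and
Kratsch~\cite[Section~4]{FafianieK15}. While looking for a logspace
kernel, they consider discarding a hyperedge whenever the hyperedges
before it force a subset of it to be hit. They show that this is safe,
but abandon the approach since the test is intractable in general. The
comparison with earlier hyperedges is thus their idea. We add a color
coding version of the test that lies in~$\AC$, is always safe, and
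still deletes enough.

There are two later treatments of hitting sets in constant depth.
Bannach and Tantau~\cite{BannachT19} reprove that $\HS$ lies in
para-$\AC$, using a general elimination theorem for ``weak''
quantifiers. Bannach, Skambath, and Tantau~\cite{BannachST20}
parallelize a rule that replaces all supersets of a ``critical'' set by
that set. They obtain $\AC$-kernels of polynomial size for fixed~$d$,
which Theorem~\ref{theorem-main} does not demand and our proof does not
give.

Color coding was introduced by Alon, Yuster, and Zwick~\cite{AlonYZ95}
and implemented in constant depth in~\cite{BannachST15,ChenFH17}. Our
count of the surviving hyperedges combines two familiar arguments from
extremal set theory: a random coloring turns sets into disjoint events,
as in Tuza's inequality for set pairs~\cite{Tuza87}, and symmetry gives
a lower bound on their probabilities, as in the ``own subset'' argument
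that Alon and Holzman~\cite[Section~5]{AlonH23} use for one-sided focal
families.

\paragraph*{Organization of This Paper.}

Section~\ref{section-prelim} fixes the encoding and the colorings.
Section~\ref{section-known} recalls two known reduction rules, purely
as motivation. We state our rule in Section~\ref{section-shadow} and
prove the Main Theorem in Section~\ref{section-algorithm}.

\section{Preliminaries}
\label{section-prelim}

The input is a string of length $N$ that contains $k$, in unary or
binary, and the incidence matrix of $H$ together with its dimensions.
The columns are the vertices $V=\{1,\dots,n\}$ and the rows are the
hyperedges $e_1,\dots,e_m$, so $n,m\le N$. The number $d(H)$ is not
given. A hypergraph $(V,E')$ with $E'\subseteq E$ is output as a copy
of the matrix with one extra bit per row, which marks the members
of~$E'$. A \emph{size-$k$ hitting set} is one with at most $k$
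vertices. A \emph{kernelization} maps each instance to an equivalent
one whose length is bounded by a computable function of the parameter.

We describe circuits by \emph{arithmetic formulas.} These are
first-order formulas whose variables range over the natural numbers up
to a fixed polynomial in~$N$. They may refer to $N$ and to the input
bits, and they may use $<$, $+$, $\times$, and the predicate
$\bit(x,b)$, which says that $\lfloor x/2^b\rfloor$ is odd. They can
express $x\bmod y=w$ by $w<y\land\exists q\,(x=qy+w)$.

\begin{fact}[Formulas Yield Circuits, \cite{BarringtonIS90,Immerman99}]
  \label{fact-fo}
  If a fixed arithmetic formula $\varphi(t)$ defines the $t$th output
  bit of a function with polynomial output length, then a
  \textsc{dlogtime}-uniform $\AC$-circuit family computes this
  function.
\end{fact}

To color a vertex, we hash it and look up the hash value in a table.
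The table is a number~$z$, read in blocks of $k+1$ bits. Formally, let
$\Lambda$ be the set of all colorings $\lambda\colon V\to\mathbb N$ of
the form
\[
  \lambda(v)=\bigl\lfloor z/2^{(k+1)h(v)}\bigr\rfloor\bmod 2^{k+1},
  \qquad\text{where } h(v)=(av\bmod p)\bmod r,
\]
with $a,p,r\in\{1,\dots,2N\}$ and $z\in\{0,\dots,N\}$. The following
lemma is standard. Its proof is the hashing argument of Fredman,
Koml\'os, and Szemer\'edi~\cite{FredmanKS84}.

\begin{lemma}[Color Coding]\label{lemma-cc}
  Suppose $N\ge 2^{(k+1)(s^2+1)}$. Then for every set $S$ of at most
  $s$ vertices, every map $\chi\colon S\to\{0,\dots,k\}$ extends to a
  coloring in~$\Lambda$.
\end{lemma}

\begin{proof}
  Let $r=s^2+1\le N$. By Bertrand's postulate, there is a prime $p$
  with $N<p\le 2N$. Fix distinct $u,v\in S$. For
  $a\in\{1,\dots,p-1\}$, the integer $\delta=(au\bmod p)-(av\bmod p)$
  is congruent to $a(u-v)$ modulo~$p$. Hence $0<|\delta|\le p-1$, and
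  $\delta$ determines~$a$. Since $h(u)=h(v)$ means that $r$
  divides~$\delta$, this happens for at most $2(p-1)/r$ values of~$a$.
  There are at most $s^2/2$ pairs $\{u,v\}$ and $s^2(p-1)/r<p-1$, so
  some $a$ makes $h$ injective on~$S$. Now take
  $z=\sum_{v\in S}\chi(v)2^{(k+1)h(v)}$, which is less than
  $2^{(k+1)r}\le N$.
\end{proof}

\section{Known Reduction Rules for the Hitting Set Problem}
\label{section-known}

A \emph{sunflower} is a family of hyperedges, its \emph{petals,} any
two of which intersect in the same set, its \emph{core.} If $k$
vertices hit $k+1$ petals, one of the vertices lies in the core. This
leads to two sequential reduction rules:
\begin{enumerate}
\item Replace a sunflower with $k+1$ petals by its core~\cite{FlumG06}.
\item Delete one petal of a sunflower with $k+2$
  petals~\cite{Kratsch12,vanBevern14}.
\end{enumerate}
Bannach and Tantau start from the first rule. Like Fafianie and
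Kratsch, we start from the second.

\section{Shadowed Hyperedges}
\label{section-shadow}

\paragraph*{The Difficulty: Deletions Rely on One Another.}

Applying the first rule everywhere at once is safe, but may leave many
cores. The second rule has the opposite defect: applied everywhere at
once, it deletes \emph{all} petals of a large sunflower, since each of
them relies on the others to stay.

\paragraph*{The Solution: Rely Only on Earlier Hyperedges.}

We let a hyperedge be deleted only on account of hyperedges that
precede it in the input. These may be deleted as well, but the
justifications can no longer be circular. Nor do they have to form a
sunflower. They only have to be disjoint outside of the deleted
hyperedge, and a coloring can certify this.

\begin{definition}[Shadowed Hyperedges]\label{definition-shadow}
  The hyperedge $e_i$ is \emph{shadowed} if there is a coloring
  $\lambda\in\Lambda$ such that for every color $c\in\{0,\dots,k\}$
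  there is an index $j<i$ with $\lambda(v)=c$ for all
  $v\in e_j\setminus e_i$.
\end{definition}

The set $e_j\setminus e_i$ is allowed to be empty. Our algorithm is to
\emph{delete all shadowed hyperedges simultaneously.}

\begin{example}
  Let the hyperedges be the root-to-leaf paths, listed from left to
  right, of a complete tree of height $\ell$ and very large degree. The
  first rule removes only one level of the tree per round, which is the
  obstacle discussed in~\cite{BannachT18}. Now consider a path $e_i$
  that, at some node, does not continue to one of the first $k+1$
  children. Pick one path through each of these children. The chosen
  paths precede $e_i$ and are disjoint outside of it, so $e_i$ is
  shadowed by Lemma~\ref{lemma-cc}. Thus a single round leaves at most
  $(k+1)^\ell$ paths.
\end{example}

\section{The One-Round Kernelization}
\label{section-algorithm}

The proof of the Main Theorem has three steps: the deletions are safe,
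few hyperedges survive them, and a formula describes them.

\paragraph*{Step 1: Shadowed Hyperedges Can Be Deleted.}

This step uses no property of~$\Lambda$. It therefore also applies to
inputs that are too short for Lemma~\ref{lemma-cc}.

\begin{lemma}[Safety Lemma]\label{lemma-safe}
  A set $X$ of at most $k$ vertices hits all hyperedges if, and only
  if, it hits all unshadowed hyperedges.
\end{lemma}

\begin{proof}
  Suppose that $X$ misses some hyperedge, and let $e_i$ be the first
  one that it misses. We show that $e_i$ is unshadowed. Given any
  $\lambda\in\Lambda$, pick a color $c\in\{0,\dots,k\}$ that no vertex
  of $X$ has. Every $e_j$ with $j<i$ contains a vertex of~$X$. This
  vertex lies in $e_j\setminus e_i$ and does not have color~$c$.
\end{proof}

\paragraph*{Step 2: Few Hyperedges Are Unshadowed.}

For $d=d(H)$, let
\[
  B=(k+1)^{d+1},\qquad s=d(B+1),\qquad
  f(k,d)=\max\bigl\{B,\;2^{(k+1)(s^2+1)}\bigr\}.
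\]
These numbers occur only in the analysis; the circuit never computes
them.

\begin{lemma}[Counting Lemma]\label{lemma-count}
  If $N\ge f(k,d)$, then at most $B$ hyperedges are unshadowed.
\end{lemma}

\begin{proof}
  Suppose that $I$ is a set of $B+1$ indices of unshadowed hyperedges.
  The set $S=\bigcup_{i\in I}e_i$ has at most $s$ elements. Choose
  $\chi\colon S\to\{0,\dots,k\}$ uniformly at random and consider, for
  $i\in I$ and $c\in\{0,\dots,k\}$, the events
  \begin{align*}
    Z_i &: \text{all vertices of $e_i$ get color $0$},\\
    A_{i,c} &: \text{there is no $j\in I$ with $j<i$ such that all
      vertices of $e_j\setminus e_i$ get color $c$}.
  \end{align*}
  By Lemma~\ref{lemma-cc}, every $\chi$ extends to a coloring
  in~$\Lambda$. Since $e_i$ is unshadowed, at least one of
  $A_{i,0},\dots,A_{i,k}$ therefore always occurs. Permuting the colors
  shows that these events are equally likely, so
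  $\Pr[A_{i,0}]\ge 1/(k+1)$. The event $A_{i,0}$ depends only on the
  colors outside of~$e_i$, while $Z_i$ depends only on those inside.
  Hence
  \[
    \Pr[A_{i,0}\cap Z_i]=\Pr[A_{i,0}]\cdot\Pr[Z_i]
    \ge\frac1{k+1}\cdot\frac1{(k+1)^d}=\frac1B.
  \]
  However, the $B+1$ events $A_{i,0}\cap Z_i$ are pairwise disjoint,
  because $Z_j$ excludes $A_{i,0}$ for all $j<i$ in~$I$. This is a
  contradiction.
\end{proof}

\paragraph*{Step 3: Shadowed Hyperedges Can Be Recognized in Constant Depth.}

It remains to write Definition~\ref{definition-shadow} as a formula.

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
  An arithmetic formula can test whether the input encodes a number
  $k<N$ and, if so, bind it to a variable. If $k\ge N$, we output $H$
  itself, which is correct since $m\le N\le k\le f(k,d)$. Otherwise,
  let $E'$ consist of the unshadowed hyperedges. By the definition
  of~$\Lambda$, the hyperedge $e_i$ is shadowed if, and only if,
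  \begin{multline*}
    \exists a,p,r\in\{1,\dots,2N\}\;\;\exists z\le N\;\;
    \forall c\le k\;\;\exists j\in\{1,\dots,i-1\}\;\;
    \forall v\in e_j\setminus e_i\;\;\forall b\le k\colon\\
    \bit\bigl(z,\,(k+1)\cdot((av\bmod p)\bmod r)+b\bigr)
    \leftrightarrow\bit(c,b).
  \end{multline*}
  Here $v\in e_j\setminus e_i$ is read off two entries of the incidence
  matrix, and all numbers are at most~$2N^2$. This is one fixed
  arithmetic formula, so by Fact~\ref{fact-fo} a
  \textsc{dlogtime}-uniform $\AC$-circuit family computes $H'=(V,E')$.

  From $E'\subseteq E$ we get $d(H')\le d(H)$. By
  Lemma~\ref{lemma-safe}, the hypergraphs $H$ and $H'$ have the same
  size-$k$ hitting sets. Finally, if $N<f(k,d)$, then
  $|E'|\le m\le N<f(k,d)$; and if $N\ge f(k,d)$, then
  $|E'|\le B\le f(k,d)$ by Lemma~\ref{lemma-count}.
\end{proof}

For the corollary, the unused rows and columns must also be removed
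from the encoding. Only here do we need a further standard fact.

\begin{fact}[Counting up to a Logarithm, \cite{DurandLM07}]
  \label{fact-count}
  If an arithmetic formula, possibly with further free variables,
  defines a set $T\subseteq\{1,\dots,N\}$, then some arithmetic formula
  expresses ``$|T|=t$ and $t\le\log_2N$.''
\end{fact}

\begin{proof}[Proof of Corollary~\ref{corollary-main}]
  Let $R$ be the set of rows kept above and let $U$ be the set of
  vertices that occur in them, so $|R|\le f(k,d)$ and
  $|U|\le d\cdot f(k,d)$. Using Fact~\ref{fact-count}, test whether
  both sets have at most $\log_2N$ elements. If they do, the same fact
  defines the rank of each element within its set. We can then output
  $k$ and the submatrix $R\times U$, leaving the remaining output
  positions blank. If they do not, then $N<2^{(d+1)f(k,d)}$ and we
  output the input unchanged.
\end{proof}

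\section{Conclusion}

Hitting set kernels can be computed in constant depth by one round of
deletions and one ordinary application of color coding. Because the
deletions are safe for every family of colorings, the circuit does not
need to know $d(H)$ or whether the input is long enough for color
coding to succeed.

We have not tried to optimize~$f$. On long inputs at most $(k+1)^{d+1}$
hyperedges survive, and $f$ is larger than this only on account of the
short inputs, for which $\Lambda$ may be too small. It would be
interesting to know whether a better choice of colorings gives an
equally short route to the polynomial-size kernels
of~\cite{BannachST20}.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AlonH23}
N.~Alon and R.~Holzman.
Near-sunflowers and focal families.
\emph{Israel Journal of Mathematics}, 256, 2023. arXiv:2010.05992.

\bibitem{AlonYZ95}
N.~Alon, R.~Yuster, and U.~Zwick.
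Color-coding.
\emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{BannachST20}
M.~Bannach, M.~Skambath, and T.~Tantau.
Kernelizing the hitting set problem in linear sequential and constant
parallel time.
In \emph{SWAT 2020}, LIPIcs 162, pages 9:1--9:16, 2020.

\bibitem{BannachST15}
M.~Bannach, C.~Stockhusen, and T.~Tantau.
Fast parallel fixed-parameter algorithms via color coding.
In \emph{IPEC 2015}. arXiv:1509.06984.

\bibitem{BannachT18}
M.~Bannach and T.~Tantau.
Computing hitting set kernels by $\AC$-circuits.
In \emph{STACS 2018}. arXiv:1801.00716.

\bibitem{BannachT19}
M.~Bannach and T.~Tantau.
On the descriptive complexity of color coding.
In \emph{STACS 2019}. arXiv:1901.03364.

\bibitem{BarringtonIS90}
D.~A.~Mix Barrington, N.~Immerman, and H.~Straubing.
On uniformity within $\mathrm{NC}^1$.
\emph{Journal of Computer and System Sciences}, 41(3):274--306, 1990.

\bibitem{vanBevern14}
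R.~van Bevern.
Towards optimal and expressive kernelization for $d$-hitting set.
\emph{Algorithmica}, 70, 2014. arXiv:1112.2310.

\bibitem{ChenFH17}
Y.~Chen, J.~Flum, and X.~Huang.
Slicewise definability in first-order logic with bounded quantifier rank.
In \emph{CSL 2017}. arXiv:1704.03167.

\bibitem{DurandLM07}
A.~Durand, C.~Lautemann, and M.~More.
A simple proof of the polylog counting ability of first-order logic.
\emph{SIGACT News}, 38(4), 2007.

\bibitem{ErdosR60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{Journal of the London Mathematical Society}, 35:85--90, 1960.

\bibitem{FafianieK15}
S.~Fafianie and S.~Kratsch.
A shortcut to (sun)flowers: Kernels in logarithmic space or linear time.
In \emph{MFCS 2015}. arXiv:1504.08235.

\bibitem{FlumG06}
J.~Flum and M.~Grohe.
\emph{Parameterized Complexity Theory}.
Springer, 2006.

\bibitem{FredmanKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
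Storing a sparse table with $O(1)$ worst case access time.
\emph{Journal of the ACM}, 31(3):538--544, 1984.

\bibitem{Immerman99}
N.~Immerman.
\emph{Descriptive Complexity}.
Springer, 1999.

\bibitem{Kratsch12}
S.~Kratsch.
Polynomial kernelizations for MIN~F$^+\Pi_1$ and MAX~NP.
\emph{Algorithmica}, 63, 2012. arXiv:0902.1835.

\bibitem{Tuza87}
Zs.~Tuza.
Inequalities for two set systems with prescribed intersections.
\emph{Graphs and Combinatorics}, 3:75--80, 1987.

\end{thebibliography}

\end{document}
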